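\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lb}{\lambda}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Ro}{\mathcal R_0}
\newcommand{\lo}{\underline\ell}
\newcommand{\up}{\overline\ell}
\newcommand{\f}{\frac}
\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Eigenelements of the Growth-Fragmentation Equation:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the growth-fragmentation equation, with growth rate $\tau$ and fragmentation rate $\beta$, has positive eigenelements. Doumic and Gabriel proved existence when $\beta/\tau$ is integrable at zero and $x\beta/\tau$ tends to infinity at infinity, under several further assumptions. We remove most of the further assumptions and replace the two main ones by sharp thresholds. For a self-similar kernel with a finite negative moment, we find exactly which limits of $\beta$ and $x\beta/\tau$ at zero and at infinity guarantee existence. The answer involves two constants, equal to $3\pm2\sqrt2$ for uniform fragmentation. For general kernels and measurable rates we give a necessary and sufficient condition, and we characterize the ratios $\beta/\tau$ for which existence holds for every $\tau$.
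\end{abstract}

\noindent{\bf AMS Class. No.} 35Q92, 45C05, 45K05, 34K11, 92D25

\section{Introduction}

Cells and protein polymers increase in size continuously and split from time to time into two pieces. If an individual of size $x$ grows at speed $\tau(x)$, breaks at rate $\beta(x)$, and leaves fragments distributed according to $\kappa(\cdot,x)$, the size distribution obeys
\[
\p_t u(x,t)+\p_x\bigl(\tau(x)u(x,t)\bigr)+\beta(x)u(x,t)=2\int_x^\infty\beta(y)\kappa(x,y)u(y,t)\,dy .
\]
One expects the population to grow like $e^{\lb t}$ with a fixed profile $\U$. The entropy method \cite{MMP,P} studies this behaviour by means of $\lb$, $\U$ and a dual eigenfunction $\phi$. Setting
\[
Kf(x)=2\int f(y)\,\kappa(dy,x),\qquad \A f=\tau f'+\beta\,(Kf-f),
\]
these eigenelements solve
\begin{equation}\label{eq:eigen}
\left\{\begin{array}{l}
\displaystyle(\tau\U)'+(\lb+\beta)\U=2\int_x^\infty\beta(y)\kappa(x,y)\U(y)\,dy,\qquad\tau\U(0)=0,\quad\U\geq0,\quad\int\U=1,\\[3mm]
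\displaystyle\A\phi=\lb\phi,\qquad\phi\geq0,\quad\int\phi\,\U=1 .
\end{array}\right.
\end{equation}

We understand the first equation in the weak sense of \cite{DG}, with test functions in $\mathcal C_c^\infty([0,\infty))$. In integrated form, this means that $\beta\U\in L^1_{loc}([0,\infty))$ and
\begin{equation}\label{eq:int}
\tau\U(x)+\int_0^x(\lb+\beta)\U=2\int_0^\infty\beta(y)\U(y)\,\kappa([0,x],y)\,dy\qquad\text{for a.e. }x>0 .
\end{equation}
The function $\phi$ is locally absolutely continuous and solves its equation almost everywhere. We call a solution \emph{proper} if integration by parts leaves no boundary term, that is, if
\[
\int\U\,(\A\vp-\lb\vp)=0
\]
for every locally absolutely continuous $\vp$ with $|\vp|\leq C\phi$ for which the integral converges absolutely. This is the property used in uniqueness proofs by the entropy method. We shall see that it is automatic when $\beta$ is bounded, and that it holds in the setting of \cite{DG} for all solutions satisfying the estimates proved there. Some restriction of this kind is needed for uniqueness: for $\tau=1$, $\beta=x$ and equal mitosis, \eqref{eq:eigen} has a solution for every $\lb>1$ (Appendix~\ref{ap:improper}).

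\medskip

The balance between fragmentation and growth is measured by
\[
\ell(x)=\f{x\beta(x)}{\tau(x)} .
\]
After results for particular growth rates \cite{M,P}, Doumic and Gabriel \cite{DG} solved \eqref{eq:eigen} when $\beta/\tau$ is integrable at zero and $\ell\to\infty$ at infinity. They also need polynomial bounds on $\tau$ and $\beta$, a bound on the second moment of $\kappa$, a condition tying $\tau$ to $\kappa$ near zero, and a half-line as the support of $\beta$. Spectral gaps and abstract Krein--Rutman theorems came later, see \cite{CGY,FGM} and their references.

Finite limits of $\ell$ have been reached by probabilistic methods. Bertoin and Watson \cite{BW} and Bertoin \cite{B} characterize Malthusian behaviour through the Laplace transform of a return time, for continuous coefficients with $\beta$ and $\tau/x$ bounded; see also \cite{BW2,C1}. Cavalli \cite{C2} treats bounded $\beta$ with $\tau(0)>0$, and for the uniform kernel her explicit criterion asks that $\liminf_\infty\ell>1/2$. Villemonais and Watson \cite{VW} prove a general Lyapunov criterion for exponential convergence under a Doeblin condition. When $\beta/\tau$ is integrable at zero, it applies to the uniform kernel if $\liminf_\infty\ell>3+2\sqrt2$. In the other direction, exact power laws with constant $\ell$ may have no global solution \cite{BW3,E}.

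Our aim is to find where existence really stops. The kernel is \emph{self-similar} if $\kappa(\cdot,y)$ is the image of a fixed probability $\kappa_0$ on $[0,1]$ under $z\mapsto zy$. For any other kernel we agree to put $\kappa_0=\delta_{1/2}$. Let
\begin{equation}\label{eq:lpm}
M_k=2\int z^k\kappa_0(dz),\qquad \ell_-=\sup_{q>0}\f q{M_{-q}-1},\qquad \ell_+=\inf_{k>1}\f k{1-M_k}.
\end{equation}
One always has $\ell_-<0.335$ and $\ell_+>3.86$. In Section~\ref{se:stopped} we define, by explicit series of nonnegative terms, two functions $N_\lb$, $\phi_\lb$ and a number $L(\lb)\in(0,\infty]$. The reproduction number $\Ro=L(0)$ involves the rates only through $\beta/\tau$, and $\Ro>1$ means that $\A h\leq0$ has no positive solution.

\begin{theorem}[Existence and uniqueness]\label{th:main}
Assume \eqref{as:kappa}--\eqref{as:conn}.
\begin{itemize}
\item[(i)] Problem \eqref{eq:eigen} has at most one proper solution. If it has one, all other solutions have a larger eigenvalue. Every solution with $\int\beta\U(1+\phi)<\infty$ is proper.
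\item[(ii)] Under \eqref{as:zero} and \eqref{as:inf}, a proper solution with $\lb>0$ exists if and only if $\Ro>1$. With the exponents $q$ and $k$ of these assumptions, it satisfies
\[
\phi\leq C(x^{-q}+x^k),\qquad\int(x^{-q}+x^k+\beta)\,\U<\infty .
\]
\item[(iii)] We have $\Ro>1$ if $\liminf_\infty\ell>\ell_-$ and either $\beta/\tau\in L^1(0,1)$ or $\limsup_0\ell<\ell_+$.
\end{itemize}
\end{theorem}

All coefficients allowed in \cite{DG} satisfy these conditions (Remark~\ref{rk:DG}). The next result is the best possible theorem whose hypotheses are limits of $\beta$ and $\ell$.

\begin{theorem}[Exact range]\label{th:range}
Let $\kappa$ be self-similar and satisfy \eqref{as:kappa}, with $M_{-q}<\infty$ for some $q>0$. Let $\beta_0,\ell_0,\beta_\infty,\ell_\infty\in[0,\infty]$. A proper solution exists for \emph{all} rates satisfying \eqref{as:loc}, \eqref{as:conn} and
\begin{equation}\label{eq:limits}
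\lim_{x\to0}(\beta,\ell)=(\beta_0,\ell_0),\qquad\lim_{x\to\infty}(\beta,\ell)=(\beta_\infty,\ell_\infty)
\end{equation}
if and only if the three following conditions hold:
\begin{itemize}
\item[(a)] $\beta_0=0$, or $\ell_0<\ell_-$, or ($\ell_0=\ell_-$ and $\beta_0<\infty$);
\item[(b)] $\beta_\infty=0$, or $\ell_\infty>\ell_+$, or ($\ell_\infty=\ell_+$ and $\beta_\infty<\infty$);
\item[(c)] one of $\ell_0,\ell_\infty$ lies in $(\ell_-,\ell_+)$, or ($\ell_0\leq\ell_-$ and $\ell_\infty\geq\ell_+$).
\end{itemize}
In that case $\lb>0$. If one of the conditions fails and $\beta_0,\beta_\infty$ are finite, there are such rates for which \eqref{eq:eigen} has no solution at all.
\end{theorem}

Finally, we can dispense with any assumption on the asymptotic behaviour of the coefficients.

\begin{theorem}[General coefficients]\label{th:general}
Assume \eqref{as:kappa}--\eqref{as:conn}.
\begin{itemize}
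\item[(i)] A proper solution with eigenvalue $\lb$ exists if and only if
\begin{equation}\label{eq:criterion}
L(\lb)=1\qquad\text{and}\qquad\int_0^\infty(1+\phi_\lb)\f{N_\lb}\tau+\int_0^1\beta\,\f{N_\lb}\tau<\infty .
\end{equation}
Then $\U$ and $\phi$ are multiples of $N_\lb/\tau$ and $\phi_\lb$.
\item[(ii)] Fix $\kappa$ and $b=\beta/\tau$. The rates $(\tau,b\tau)$ admit a proper solution with $\lb>0$ and $\int\beta\U<\infty$ for \emph{every} $\tau$ satisfying \eqref{as:loc} if and only if $\Ro>1$ and there is a locally absolutely continuous $V\geq1$, with $bKV\in L^1_{loc}(0,\infty)$, such that
\[
V'+b\,(KV-V)\leq0\quad\text{a.e. outside a compact subset of }(0,\infty).
\]
\end{itemize}
\end{theorem}

The equation $L(\lb)=1$ is an analytic form of the return time method of \cite{BW,B}, which is akin to Vere-Jones' theory of nonnegative matrices \cite{VJ}. Theorem~\ref{th:general}(i) is the counterpart of their criterion for unbounded measurable coefficients, and Proposition~\ref{pr:lyap} below plays the same role for the criteria of \cite{B,C2,VW}. The sufficient threshold $\ell_+$ in (b) is the constant of \cite{VW}. The main new points are the sharp conditions for $\Ro>1$ and the necessity statements in Theorems~\ref{th:range} and \ref{th:general}(ii). For the sharp constants we borrow from the oscillation theory of delay equations \cite{GL}.

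Section~\ref{se:coef} gives the assumptions and some examples. Section~\ref{se:proof} proves Theorems~\ref{th:main} and \ref{th:general}(i), and Section~\ref{se:opt} proves Theorems~\ref{th:range} and \ref{th:general}(ii). An oscillation lemma and the example of non-uniqueness are in the Appendix.

\section{Coefficients}\label{se:coef}

\subsection{Assumptions}

The rates $\tau>0$ and $\beta\geq0$ are finite Borel functions. The measure $\kappa(\cdot,y)\geq0$ is carried by $[0,y]$, depends measurably on $y$, and describes a binary splitting which preserves mass:
\begin{equation}\label{as:kappa}
\int\kappa(dx,y)=1,\qquad\int x\,\kappa(dx,y)=\f y2 .
\end{equation}
If $\beta(y)\kappa(\{0\},y)=0$ for a.e. $y$, we may suppose that $\kappa$ never charges $0$, and we put $E=(0,\infty)$. Otherwise we put $E=[0,\infty)$. Local absolute continuity is always meant on $E$. We assume
\begin{equation}\label{as:loc}
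w:=\f1\tau\in L^1_{loc}(E),\qquad b:=\f\beta\tau\in L^1_{loc}(E),
\end{equation}
and that the sizes over which a fragment can jump form a half-line:
\begin{equation}\label{as:conn}
\Omega:=\Bigl\{x>0:\ \int_x^\infty\beta(y)\,\kappa([0,x),y)\,dy>0\Bigr\}=(x_*,\infty)\quad\text{for some }x_*\geq0 .
\end{equation}
These three assumptions are in force throughout. By \eqref{as:kappa} we have $\kappa([0,y/2],y)>0$, so $x\in\Omega$ unless $\beta=0$ a.e. on $(x,2x)$. In particular
\begin{equation}\label{eq:beta0}
\beta=0\quad\text{a.e. on }(0,2x_*).
\end{equation}

Theorem~\ref{th:main}(ii) uses one more condition at each end. Put
\[
m_k(x)=2\int(y/x)^k\kappa(dy,x),\qquad\Psi_k(x)=x^{-k}\A(x^k)=k\f{\tau(x)}x+\beta(x)\bigl(m_k(x)-1\bigr).
\]
Thus $m_0=2$, $m_1=1$, $\Psi_0=\beta$ and $\Psi_1=\tau/x$. At zero we ask that
\begin{equation}\label{as:zero}
b\in L^1(0,1),\qquad\text{or}\qquad\exists\,q\geq0:\quad\sup m_{-q}<\infty,\quad\limsup_{x\to0}\Psi_{-q}(x)\leq0 ,
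\end{equation}
and we set $q=0$ in the first case. At infinity we ask that
\begin{equation}\label{as:inf}
\exists\,k\geq0,\ \delta>0:\qquad\limsup_{x\to\infty}\bigl(\Psi_k(x)+\delta x^{-k}\beta(x)\bigr)\leq0 .
\end{equation}

\begin{remark}\label{rk:DG}
The hypotheses of \cite{DG} imply ours. They give \eqref{as:kappa}, $b\in L^1(0,1)$ and \eqref{as:loc}; note that they allow an atom of $\kappa$ at zero only if $1/\tau$ is integrable there. If $\operatorname{Supp}\beta=[a,\infty)$, then $\Omega\supset(a/2,\infty)$, and the integral in \eqref{as:conn} is nondecreasing and left-continuous for $x\leq a$. This gives \eqref{as:conn}. Lastly they assume $\sup m_2<1$ and $\ell\to\infty$, which give \eqref{as:inf} for every $k\geq2$, and $\Ro>1$ by Theorem~\ref{th:main}(iii). Under their hypotheses, their estimates imply $\int\beta\U(1+\phi)<\infty$, so their solution is ours.
\end{remark}

\subsection{Examples}

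Assumption \eqref{as:zero} holds whenever $\beta\to0$ at zero, however fast $\tau$ vanishes. Assumption \eqref{as:inf} holds in each of the following situations at infinity:
\begin{itemize}
\item $\beta\to0$, or $\tau+\beta=o(x)$, with any kernel ($k=0$, $k=1$);
\item $\tau=o(x)$ and $\liminf\int y(x-y)\kappa(dy,x)>0$, with any $\beta$ ($k=2$); this allows long polymers to lose only pieces of bounded size;
\item $\kappa$ is self-similar and $\liminf\ell>\ell_+$.
\end{itemize}
For uniform fragmentation, $M_k=2/(k+1)$ and $\ell_\pm=3\pm2\sqrt2$. For equal mitosis, $M_k=2^{1-k}$, $\ell_-=0.334\ldots$ and $\ell_+=3.864\ldots$. By Jensen's inequality, equal mitosis has the narrowest interval $(\ell_-,\ell_+)$.

Let $\kappa$ be as in Theorem~\ref{th:range}. Then $0<\ell_-<\ell_+<\infty$, and the extrema in \eqref{eq:lpm} are attained at some $q_->0$ and $k_+>1$. Indeed the first quotient is upper semicontinuous and tends to $0$ at both ends, and the second is continuous and tends to $\infty$ at both ends. Consequently
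\begin{equation}\label{eq:powers}
\A(x^{-q_-})\leq0\ \text{ where }\ell\leq\ell_-,\qquad\A(x^{k_+})\leq0\ \text{ where }\ell\geq\ell_+ .
\end{equation}
Here are two families, indexed by $s>0$, for such a kernel.

\medskip\noindent{\bf First example:} $\tau=1$, $\beta=s/(1+x)$. Problem \eqref{eq:eigen} has a solution if and only if $s>\ell_-$.

\medskip\noindent{\bf Second example:} $\tau=x^2/(1+x)^2$, $\beta=sx/(1+x)^2$. Here $\ell\equiv s$, so both main hypotheses of \cite{DG} fail. Problem \eqref{eq:eigen} has a solution if and only if $\ell_-<s<\ell_+$.

\medskip
In both cases existence comes from Theorem~\ref{th:main}. For the other values of $s$ we have $\Ro\leq1$ by \eqref{eq:powers}. A solution would be proper since $\beta$ is bounded, and would have $\lb>0$ by Lemma~\ref{lm:pos}(c) below, contradicting Theorem~\ref{th:main}(ii).

\section{Proof of the main theorem}\label{se:proof}

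After a positivity lemma, we study the problem in which individuals are stopped when they reach a given size. This reduces \eqref{eq:eigen} to the scalar equation $L(\lb)=1$, which we then solve with the help of a Lyapunov function.

We use the convention $0\cdot\infty=0$, and limits of derivatives are essential limits. For $x\leq y$ and for a function $N\geq0$ we write
\[
e_\lb(x,y)=\exp\Bigl(-\int_x^y(\lb w+b)\Bigr),\qquad G_N(dx)=2\int_0^\infty b(y)N(y)\,\kappa(dx,y)\,dy ,
\]
so that $\int f\,dG_N=\int N\,bKf$. If $\lb W-\A W=\tau f$, then
\begin{equation}\label{eq:duhamel}
-\p_y\bigl(e_\lb(x,y)W(y)\bigr)=e_\lb(x,y)\,(bKW+f)(y).
\end{equation}

\subsection{A preliminary lemma}

\begin{lemma}[Positivity]\label{lm:pos}\leavevmode
\begin{itemize}
\item[(a)] A nonnegative solution of $\A h=\lb h$ is identically zero or positive on $E$.
\item[(b)] If $N\geq0$ satisfies
\begin{equation}\label{eq:mild}
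N(y)=\int_{[0,y]}e_\lb(x,y)\,G_N(dx)\qquad\text{for all }y>0,
\end{equation}
then $N$ is identically zero or positive on $(x_*,\infty)$.
\item[(c)] For any solution of \eqref{eq:eigen}, the right-continuous version $N$ of $\tau\U$ satisfies \eqref{eq:mild}. If $\int_1^\infty w=\infty$, then $\lb>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:duhamel}, $h$ stays zero once it vanishes. Suppose that it has a first zero $a>0$. Then $\beta Kh=0$ a.e. on $(a,\infty)$, so $a\notin\Omega$. By \eqref{eq:beta0}, $h'=\lb wh$ on $(0,a)$, and $h$ cannot vanish at $a$.

(b) If $G_N\neq0$, let $a$ be the infimum of its support. Then $N>0$ on $(a,\infty)$, and $G_N([0,a))=0$ shows that $a\notin\Omega$.

(c) By \eqref{eq:int}, $G_N$ is finite on bounded sets and
\begin{equation}\label{eq:BV}
dN+(\lb w+b)N\,dx=G_N\ \text{ on }(0,\infty),\qquad N(0^+)=G_N(\{0\}).
\end{equation}
Hence $N(y)=e_\lb(\e,y)N(\e)+\int_{(\e,y]}e_\lb(x,y)G_N(dx)$. If $0\in E$, letting $\e\to0$ gives \eqref{eq:mild}. Otherwise we need the first term to tend to zero along a sequence. If $\int_0^1w<\infty$, this holds because $e_\lb(\e,y)$ is bounded and $N(0^+)=0$. If $\int_0^1w=\infty$, we use $e_\lb(\e,y)\leq\phi(\e)/\phi(y)$, which follows from \eqref{eq:duhamel}, and $\liminf_0N\phi=0$, which follows from $\int wN\phi=1$.

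Finally, \eqref{eq:int} gives $N(x)+\lb\int_0^x\U\geq\int_0^x\beta\U$. If $\int_1^\infty w=\infty$, then $\liminf_\infty N=0$ and so $\lb\geq\int\beta\U>0$.
\end{proof}

\subsection{Stopped problem}\label{se:stopped}

Fix $x_0>x_*$. Let $r(x)=x_0$ for $x\leq x_0$ and $r(x)=\infty$ for $x>x_0$. For $f\geq0$ define
\[
S_\lb f(x)=\int_x^{r(x)}e_\lb(x,y)f(y)\,dy,\qquad T_\lb f=S_\lb(bKf),\qquad R_\lb f=\sum_{n\geq0}T_\lb^nS_\lb f .
\]
Let $I(y)=[0,y]$ for $y\leq x_0$ and $I(y)=(x_0,y]$ for $y>x_0$, and define
\[
T^*_\lb N(y)=\int_{I(y)}e_\lb(x,y)\,G_N(dx).
\]
With $p_\lb(x)=e_\lb(x,x_0)\1_{x\leq x_0}$ and $p_\lb^*(y)=e_\lb(x_0,y)\1_{y>x_0}$, we set
\[
\phi_\lb=\sum_{n\geq0}T_\lb^np_\lb,\qquad N_\lb=\sum_{n\geq0}(T^*_\lb)^np^*_\lb,\qquad L(\lb)=\phi_\lb(x_0^+)=\int p^*_\lb\,bK\phi_\lb .
\]
These quantities take values in $[0,\infty]$. Starting from one individual of size $x_0$, $L(0)$ is the mean number of descendants that are the first in their line to grow back to $x_0$.

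Fubini's theorem gives $\int N\,bKS_\lb f=\int(T^*_\lb N)f$. Therefore
\begin{equation}\label{eq:dual}
R_\lb f(x_0^+)=\int N_\lb f,\qquad L(\lb)=R_\lb(bKp_\lb)(x_0^+)=\int p_\lb\,dG_{N_\lb}=N_\lb(x_0).
\end{equation}
In the multiple integrals that make up $L$, the parameter $\lb$ appears only through a factor $e^{-\lb t}$, where $t>0$ is the total growth time. So $L$ is the Laplace transform of a positive measure on $(0,\infty)$, which is nonzero because $x_0\in\Omega$. In particular $L$ is nonincreasing and right-continuous. If $L(\lb_1)<\infty$, then $L$ is continuous and strictly decreasing on $[\lb_1,\infty)$, and tends to $0$.

Let $\D$ be the set of functions $W\geq0$ which are locally absolutely continuous on $E\cap[0,x_0]$ and on $(x_0,\infty)$, and have a finite limit $W(x_0^+)$.

\begin{lemma}[Comparison]\label{lm:comp}
If $W\in\D$ and $\lb W-\A W\geq\tau f\geq0$ a.e., then
\[
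W\geq W(x_0)\phi_\lb+R_\lb f,\qquad W(x_0^+)\geq L(\lb)W(x_0)+\int N_\lb f .
\]
\end{lemma}

\begin{proof}
Integrating \eqref{eq:duhamel} over $(x,r(x))$ gives $W\geq W(x_0)p_\lb+S_\lb f+T_\lb W$. Iterate, and use \eqref{eq:dual}.
\end{proof}

\begin{lemma}\label{lm:finite}
Let $\alpha\geq0$, $0\leq f\in L^1_{loc}(E)$ and $W=\alpha\phi_\lb+R_\lb f$. If $W(x_0^+)<\infty$, then $W\in\D$, $bKW\in L^1_{loc}(E)$ and
\[
\lb W-\A W=\tau f,\qquad W(x_0)=\alpha,\qquad\lim_{X\to\infty}e_\lb(x_0,X)W(X)=0 .
\]
If moreover $\alpha>0$, then $W>0$.
\end{lemma}

\begin{proof}
We have $W=\alpha p_\lb+S_\lb F$ with $F=f+bKW$, and $p^*_\lb F$ is integrable by hypothesis. Let $a$ be the infimum of the $x\in(0,x_0]$ such that $F\in L^1(x,x_0)$. Then $W=\infty$ on $E\cap[0,a)$, whereas $bKW<\infty$ a.e. on $(a,\infty)$. Hence $a\notin\Omega$. If $a>0$, then $F=f$ near $a$ by \eqref{eq:beta0}, which contradicts the definition of $a$. So $a=0$. If $0\in E$, then also $W(0)<\infty$, since otherwise $bKW=\infty$ on a set of positive measure. Thus $F\in L^1_{loc}(E)$, and the first assertions follow from the formula for $W$.

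If $\alpha>0$, then $W\geq\alpha p_\lb>0$ up to $x_0$. Should $W$ vanish somewhere, there would be a smallest $a\geq x_0$ with $F=0$ a.e. on $(a,\infty)$. Then $W>0$ on $E\cap[0,a)$, and this contradicts $a\in\Omega$.
\end{proof}

If $f\geq0$ is integrable with compact support in $(0,x_0]$, then $S_\lb f\leq Cp_\lb$, and so
\begin{equation}\label{eq:Rphi}
R_\lb f\leq C\phi_\lb .
\end{equation}

\begin{lemma}\label{lm:super}
We have $L(\lb)\leq1$ if and only if $\A h\leq\lb h$ for some locally absolutely continuous $h>0$. In particular this condition does not depend on $x_0$. If $L(\lb)<1$, one can choose $h\leq C\phi_\lb$ with $\lb h-\A h=\tau f$, where $f$ is a positive multiple of $\1_{[x_0/2,x_0]}$.
\end{lemma}

\begin{proof}
If $h$ exists, Lemma~\ref{lm:comp} gives $L(\lb)\leq1$. If $L(\lb)=1$, then $\phi_\lb$ has no jump at $x_0$ and we take $h=\phi_\lb$. Let $L(\lb)<1$ and $f=c\1_{[x_0/2,x_0]}$ with $c>0$. The number $R_\lb f(x_0^+)$ is finite by \eqref{eq:Rphi}. It is positive because $S_\lb f>0$ on $E\cap[0,x_0)$ and $x_0\in\Omega$. Choose $c$ to make it equal to $1-L(\lb)$. Then $h=\phi_\lb+R_\lb f$ has no jump, and Lemma~\ref{lm:finite} concludes.
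\end{proof}

\subsection{Characteristic equation and uniqueness}

We prove Theorem~\ref{th:main}(i) and Theorem~\ref{th:general}(i). In the first three steps, $(\lb,\U,\phi)$ is any solution and $N=\tau\U$. By Lemmas~\ref{lm:pos} and \ref{lm:comp}, we have $L(\lb)\leq1$ and $\phi\geq\phi(x_0)\phi_\lb$, with $\phi(x_0)>0$.

\paragraph{\it First step: if $L(\lb)=1$, then $N$ and $\phi$ are multiples of $N_\lb$ and $\phi_\lb$.}
The function $\phi-\phi(x_0)\phi_\lb$ is a nonnegative solution of the dual equation and vanishes at $x_0$, so it is zero. Equation \eqref{eq:mild} can be written $N=N(x_0)p^*_\lb+T^*_\lb N$, whence $N\geq N(x_0)N_\lb$ by iteration. Since $N_\lb(x_0)=1$, the function $N_\lb$ also solves \eqref{eq:mild}. So does $N-N(x_0)N_\lb$, which vanishes at $x_0$ and is therefore zero by Lemma~\ref{lm:pos}(b).

\paragraph{\it Second step: if $L(\lb)=1$, the solution is proper.}
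Let $|\vp|\leq C\phi_\lb$ and $\lb\vp-\A\vp=\tau f$ with $\int N_\lb|f|<\infty$. By Lemma~\ref{lm:finite}, $f\in L^1_{loc}(E)$ and $e_\lb(x_0,X)\vp(X)\to0$. So \eqref{eq:duhamel} gives $\vp=\vp(x_0)p_\lb+S_\lb f+T_\lb\vp$. We iterate this identity and evaluate at $x_0^+$. The series converge absolutely by \eqref{eq:dual}, and the remainder satisfies
\[
|T_\lb^n\vp(x_0^+)|\leq C\sum_{j\geq n}T_\lb^jp_\lb(x_0^+)\longrightarrow0 .
\]
We obtain $\vp(x_0)=L(\lb)\vp(x_0)+\int N_\lb f$, that is $\int N_\lb f=0$.

\paragraph{\it Third step: if $L(\lb)<1$, the solution is not proper and $\int\beta\U(1+\phi)=\infty$.}
Take $h\leq C\phi$ and $f$ from Lemma~\ref{lm:super}. Then $\int\U(\lb h-\A h)=\int Nf\in(0,\infty)$, which proves the first claim.

Suppose that $\int\beta\U(1+\phi)<\infty$. The function $h_n=\min(h,n)$ satisfies $\lb h_n-\A h_n\geq\tau(f_n-g_n)$, where
\[
f_n=f\1_{h<n},\qquad g_n=(|\lb|w+b)\,h\1_{h\geq n}.
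\]
By \eqref{eq:duhamel},
\[
h_n(x)+\int_x^\infty e_\lb(x,y)g_n(y)\,dy\geq\int_x^\infty e_\lb(x,y)(bKh_n+f_n)(y)\,dy .
\]
Integrate against $G_N$ and use \eqref{eq:mild}. The term $\int h_n\,dG_N=\int N\,bKh_n$ is finite and cancels, leaving $\int Nf_n\leq\int Ng_n$. The right-hand side tends to zero, which contradicts $\int Nf>0$.

Since $L$ is strictly decreasing where it is finite, these three steps prove Theorem~\ref{th:main}(i) and the necessity of \eqref{eq:criterion}.

\paragraph{\it Fourth step: \eqref{eq:criterion} is sufficient.}
By Lemma~\ref{lm:finite}, $\phi_\lb$ solves the dual equation. The function $N=N_\lb$ solves \eqref{eq:mild}. It is finite a.e. and $N(y)/e_\lb(\e,y)$ is nondecreasing, so it is locally bounded on $(0,\infty)$. Differentiating \eqref{eq:mild} in the sense of measures, we get
\[
N(x)+\int_\e^x(\lb w+b)N=N(\e)+G_N((\e,x]).
\]
By \eqref{eq:criterion} the left-hand side has a finite limit as $\e\to0$. Hence $G_N((0,x])<\infty$ and $N(0^+)$ exists. To obtain \eqref{eq:int}, it remains to check that $N(0^+)=G_N(\{0\})$. If $0\in E$, this is read on \eqref{eq:mild}. If $0\notin E$ and $\int_0^1w<\infty$, then $N(\e)\leq CG_N((0,\e])\to0$. If $\int_0^1w=\infty$, then $0\notin E$, and $N(0^+)=0$ because $\int wN<\infty$. After normalization we have a solution, which is proper by the second step.\qed

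\subsection{Existence}

\begin{proposition}\label{pr:lyap}
Let $V$ be locally absolutely continuous, with $\inf V>0$ and $bKV\in L^1_{loc}(0,\infty)$. Suppose that $\A V\leq\mu V$ a.e. outside a compact subset of $(0,\infty)$, and that $L(\mu)>1$. Then there is a proper solution, and
\[
\lb>\mu,\qquad\phi\leq CV,\qquad\int\bigl(V+|\A V|+\beta\bigr)\U<\infty .
\]
\end{proposition}

\begin{proof}
We may suppose $V\geq1$. By Lemma~\ref{lm:super} we are free to increase $x_0$. So we may assume that the integrable function $\rho=(\A V-\mu V)_+/\tau$ is supported in $[a,x_0]$, with $a>0$.

\medskip\noindent{\it First estimate: $L$ is finite somewhere.} For $\Lambda>0$ let
\[
v(x)=\1_{[a,x_0]}(x)\int_a^x\rho(y)\exp\Bigl(\int_y^x(b-\Lambda w)\Bigr)dy .
\]
By Dini's theorem, $v\leq1/2$ for large $\Lambda$. Then $W=V-v$ belongs to $\D$ and $W\geq V/2$. Since $\tau v'-\beta v=\tau\rho-\Lambda v$ and $Kv\geq0$,
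\[
\A W\leq\A V-\tau\rho+\Lambda v\leq(2|\mu|+\Lambda)W .
\]
Lemma~\ref{lm:comp} gives $L(2|\mu|+\Lambda)<\infty$. By the properties of $L$, the number $\lb=\min\{s:L(s)\leq1\}$ is well defined, and $\lb>\mu$.

\medskip\noindent{\it Second estimate: $\phi_\lb\leq CV$.} Let $C=\max_{[a,x_0]}\phi_\lb/V$, which is finite by Lemma~\ref{lm:finite}. We show by induction that the partial sums $\phi^n=\sum_{j<n}T_\lb^jp_\lb$ are at most $CV$. This is clear for $n=0$, and on $[a,x_0]$ for all $n$. Outside $[a,x_0]$ we have $\A V\leq\lb V$ and we use \eqref{eq:duhamel}. For $x>x_0$ it gives $\phi^{n+1}=T_\lb\phi^n\leq CT_\lb V\leq CV$. For $x<a$ it gives
\[
\phi^{n+1}(x)=e_\lb(x,a)\phi^{n+1}(a)+\int_x^ae_\lb(x,y)\,bK\phi^n(y)\,dy\leq CV(x).
\]

\medskip\noindent{\it Third estimate: $L$ is finite to the left of $\lb$.} Now let $W=V+R_\lb\rho$. By \eqref{eq:Rphi} and the second estimate, $V\leq W\leq C'V$. By Lemma~\ref{lm:finite}, $W\in\D$ and
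\begin{equation}\label{eq:W}
\lb W-\A W=(\lb-\mu)V+(\A V-\mu V)_-\geq\f{\lb-\mu}{C'}\,W .
\end{equation}
So $L\bigl(\lb-(\lb-\mu)/C'\bigr)<\infty$ by Lemma~\ref{lm:comp}. Hence $L$ is continuous at $\lb$, and $L(\lb)=1$.

\medskip\noindent{\it Fourth estimate: integrability.} Lemma~\ref{lm:comp} and the equality in \eqref{eq:W} show that $V$ and $(\A V-\mu V)_-$ are integrable against $wN_\lb$. So is $\A V$, since $\int N_\lb\rho=R_\lb\rho(x_0^+)<\infty$. Because $\A1=\beta$, for large $c$ the function $cW-1\in\D$ satisfies $(\lb-\A)(cW-1)\geq\beta$. Lemma~\ref{lm:comp} then gives $\int bN_\lb<\infty$. Thus \eqref{eq:criterion} holds.
\end{proof}

\begin{lemma}\label{lm:V}
Let $\mu>0$. Assume \eqref{as:zero} and \eqref{as:inf} with ``$\,\leq0$'' weakened to ``$\,<\mu$''. Then there is a locally absolutely continuous $V$, comparable to $x^{-q}+x^k$, such that $KV$ is locally bounded on $(0,\infty)$ and $\A V\leq\mu V$ outside a compact subset of $(0,\infty)$.
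\end{lemma}

\begin{proof}
If $b\in L^1(0,1)$, let $V_0(x)=\exp\bigl(3\int_{\min(x,a)}^ab\bigr)$, with $a>0$ so small that $V_0\leq2$. On $(0,a)$ we have $\A V_0=\beta(KV_0-4V_0)\leq0$. In the other case let $V_0=x^{-q}$. In both cases $\A V_0\leq\mu V_0$ near zero, and $\A V_0\leq\beta KV_0\leq C\beta$ for $x\geq1$.

Let $\chi$ be Lipschitz and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $V=\f\delta CV_0+\chi x^k$. On $(0,1)$ the second term contributes neither to $V$ nor to $\A V$. For large $x$ we have $\A V\leq\delta\beta+x^k\Psi_k\leq\mu V$.
\end{proof}

We can now prove Theorem~\ref{th:main}(ii). If $\Ro>1$, then $L(\mu)>1$ for some $\mu>0$ by right-continuity, and Lemma~\ref{lm:V} and Proposition~\ref{pr:lyap} apply. Conversely, $L(\lb)=1$ with $\lb>0$ implies $L(0)>1$.\qed

\begin{remark}
The fast decay found in \cite{DG} needs no polynomial bound on the rates. Suppose, in Theorem~\ref{th:main}(ii), that $\sup m_2<1$ and $\ell\to\infty$ at infinity. For every $k\geq2$ we have $\A V\leq-c\beta x^k$ for large $x$, with $c>0$, so $\int x^k(1+\beta)\U<\infty$. Since $\int bN<\infty=\int_1^\infty b$, we have $\liminf_\infty N=0$, and \eqref{eq:BV} gives $N(x)\leq\int_x^\infty(\lb+\beta)\U$. Therefore $x^\alpha\tau\U\in L^1\cap L^\infty$ for all $\alpha\geq0$.
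\end{remark}

\subsection{Proof of $\Ro>1$}

Assume the hypotheses of Theorem~\ref{th:main}(iii), and suppose that $\Ro\leq1$. By Lemma~\ref{lm:super} there is $h>0$ with
\begin{equation}\label{eq:h}
xh'\leq\ell\,(h-Kh).
\end{equation}
We first show that $h$ is nonincreasing.

Suppose that $\limsup_0\ell<\up<\ell_+$, and let $P=\limsup_0xh'/h$, so that $P\leq\up$. If $k>P$ and $k\geq1$, then $x^{-k}h$ is nonincreasing near zero, and there
\[
Kh\geq m_kh\geq M_kh .
\]
The last inequality is an equality for self-similar kernels and is Jensen's inequality otherwise. If $P\geq1$, then \eqref{eq:h} and $k\downarrow P$ give $P\leq\up(1-M_P)$, which contradicts $\up<\ell_+$. So $P<1$. We may then take $k=1$, which gives $Kh\geq h$ and $h'\leq0$ near zero.

Next, suppose that $h$ is nonincreasing on $E\cap[0,a]$ for some $a\geq0$, and let $a'>a$ satisfy $\int_a^{a'}b\leq\log2$. From $h'\leq bh$ we get $h(x)\leq2h(y)$ for $y\leq x\leq a'$. So $Kh\geq h$ and $h'\leq0$ up to $a'$. We start from $a=0$ if $b\in L^1(0,1)$, and from the previous paragraph otherwise. Repeating the argument, we find that $h$ is nonincreasing on $E$.

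Now choose $\ell_-<\lo<\liminf_\infty\ell$. For large $x$ we have $xh'\leq\lo(h-Kh)$. Lemma~\ref{lm:osc} in the Appendix, with $\gamma=0$, provides $Q>0$ such that $\lo\leq Q/(M_{-Q}-1)\leq\ell_-$. This contradiction ends the proof of Theorem~\ref{th:main}.\qed

\section{Optimality}\label{se:opt}

In the first two subsections, $\kappa$ is as in Theorem~\ref{th:range}. In particular $\kappa_0(\{0\})=0$. For $s\in(0,\infty)$ let
\[
\Gamma_0(s)=\min_{q\geq0}\Bigl(M_{-q}-1-\f qs\Bigr),\qquad\Gamma_\infty(s)=\min_{k\geq0}\Bigl(M_k-1+\f ks\Bigr).
\]
The minima exist because $M$ is lower semicontinuous and $M_{-q}\geq2^{1+q}$. Both functions are at most $1$, and they are concave in $1/s$, hence continuous. By \eqref{eq:lpm}, $\Gamma_0(s)$ has the sign of $s-\ell_-$ and $\Gamma_\infty(s)$ has the sign of $\ell_+-s$. Since $M$ is convex with a finite negative derivative at $0$, we have $\Gamma_0=1$ for large $s$ and $\Gamma_\infty=1$ for small $s$. We put $\Gamma_0(\infty)=\Gamma_\infty(0)=1$, with minimizing exponent $0$.

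\subsection{Lower bounds for $\lb$}

\begin{lemma}\label{lm:lower}
Let $0<\gamma<1$ and $\lo,\up\in(0,\infty)$.
\begin{itemize}
\item[(a)] If $\gamma<\Gamma_0(\lo)$ and $\ell\geq\lo$ near zero, every solution has $\lb\geq\gamma\liminf_0\beta$.
\item[(b)] If $\gamma<\Gamma_\infty(\up)$, $\ell\leq\up$ near infinity and $\int_1^\infty w=\infty$, every solution has $\lb\geq\gamma\liminf_\infty\beta$.
\item[(c)] If $\gamma<\min(\Gamma_0(\lo),\Gamma_\infty(\up))$, there is $D=D(\kappa_0,\gamma,\lo,\up)>1$ with the following property. If $\lo\leq\ell\leq\up$ and $\gamma\beta\geq\mu$ on some interval $[a,Da]$, then $L(\mu)>1$.
\end{itemize}
\end{lemma}

\begin{proof}
We build subsolutions. Write $u=(1+\gamma)\vp-K\vp$. The inequality $\A\vp\geq\gamma\beta\vp$ then reads $x\vp'\geq\ell u$. The equations for $\vp$ below are Volterra equations with a Lipschitz right-hand side, so Picard iteration solves them on $(1,\infty)$. They are invariant under dilations.

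Let $\vp\geq0$ be bounded, left-continuous, and Lipschitz apart from at most one upward jump. Multiplying \eqref{eq:BV} by $\vp$ and using $\int_{(0,X]}\vp\,dG_N\geq\int_0^XN\,bK\vp$, we see that any solution satisfies, for large $X$,
\begin{equation}\label{eq:test}
\int_0^X\U\,(\A\vp-\lb\vp)\leq\vp(X)N(X).
\end{equation}

(a) Let $\vp=1$ on $(0,1]$ and solve $x\vp'=-\lo\,u_-$ for $x>1$. Then $\vp$ is nonincreasing, and $u<0$ as long as $\vp>0$. By Lemma~\ref{lm:osc} and $\gamma<\Gamma_0(\lo)$, the function $\vp$ must vanish. Extend it by zero after its first zero, and dilate it so that its support is a small interval $[0,a]$ on which $\ell\geq\lo$. Then $x\vp'\geq\ell u$ a.e. on $(0,\infty)$, and \eqref{eq:test} gives $\int_0^a(\gamma\beta-\lb)\U\vp\leq0$. Here $x_*=0$ by \eqref{eq:beta0}, so $\U>0$. We conclude by letting $a\to0$.

(b) Given $s\geq0$, let $\vp=0$ on $(0,1]$ and solve
\begin{equation}\label{eq:volterra}
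x\vp'=\up\,u_+-s\,u_-\quad(x>1),\qquad\vp(1^+)=1 .
\end{equation}
We claim that if $\vp$ stays positive, then $u<0$ for large $x$. Let $P=(\limsup_\infty x\vp'/\vp)_+$, which is at most $2\up$. For $k>P$ the function $x^{-k}\vp$ is eventually nonincreasing, so $\liminf_\infty K\vp/\vp\geq M_k$. Letting $k\downarrow P$ and using $\gamma<\Gamma_\infty(\up)$, we get
\[
\limsup_{x\to\infty}u/\vp\leq1+\gamma-M_P<P/\up .
\]
If $P>0$, this contradicts \eqref{eq:volterra}. So $P=0$, and the claim follows.

Take $s=0$. Then $\vp$ is nondecreasing and, by the claim, eventually constant. For large $a$, the function $\vp(\cdot/a)$ satisfies $x\vp'\geq\ell u$. Since $\liminf_\infty N=0$, \eqref{eq:test} gives $\lb\geq\gamma\inf_{(a,\infty)}\beta$.

(c) Take $s=\lo$ in \eqref{eq:volterra}. If $\vp$ stayed positive, we would have $x\vp'=\lo\,u<0$ for large $x$, and Lemma~\ref{lm:osc} would give $\Gamma_0(\lo)\leq\gamma$. So $\vp$ has a first zero $D>1$. After dilation, $\vp$ vanishes on $(0,a]$ and at $Da$, and $\A\vp\geq\gamma\beta\vp\geq\mu\vp$ on $(a,Da)$.

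Suppose that $L(\mu)\leq1$ and take $h$ from Lemma~\ref{lm:super}. Let $C=\sup_{(a,Da]}\vp/h$ and $d=Ch-\vp$. Then $d\geq0$ on $(0,Da]$ and $\A d\leq\mu d$ on $(a,Da)$, so $d'\leq(\mu w+b)d$ there. Moreover $d$ vanishes at $a^+$ or at a point of $(a,Da]$. Gr\"onwall's lemma gives $d(Da)=0$, whereas $d(Da)=Ch(Da)>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:range}}

Assume \eqref{eq:limits}. We call the limits \emph{exceptional} if $(\beta_0,\ell_0)=(\infty,\ell_-)$ or $(\beta_\infty,\ell_\infty)=(\infty,\ell_+)$. Define $\lb_e=\max(\lb_0,\lb_\infty)\in[0,\infty]$, where
\[
\lb_0=\begin{cases}\beta_0\,\Gamma_0(\ell_0)&\text{if }\ell_0>\ell_-,\\0&\text{otherwise,}\end{cases}
\qquad
\lb_\infty=\begin{cases}\beta_\infty\,\Gamma_\infty(\ell_\infty)&\text{if }\ell_\infty<\ell_+,\\0&\text{otherwise.}\end{cases}
\]
Conditions (a) and (b) together say exactly that the limits are not exceptional and that $\lb_e=0$. The number $\lb_e$ is also the threshold for each individual pair of rates.

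\begin{proposition}\label{pr:threshold}
Suppose that the limits are not exceptional. If $\lb_e<\infty$ and $L(\lb_e)>1$, there is a proper solution, with $\lb>\lb_e$. If $\int_1^\infty w=\infty$, every solution has $\lb\geq\lb_e$; in this case there is no proper solution when $\lb_e=\infty$ or $L(\lb_e)<1$.
\end{proposition}

\begin{proof}
The second part follows from Lemma~\ref{lm:lower}(a),(b) and the continuity of $\Gamma_0$ and $\Gamma_\infty$.

Let $\lb_e<\infty$. If $\ell_0<\ell_-$, take $q=q_-$. Otherwise $\beta_0<\infty$, and we take for $q$ a minimizer in $\Gamma_0(\ell_0)$. If $\ell_\infty>\ell_+$, take $k=k_+$. Otherwise $\beta_\infty<\infty$, and we take for $k$ a minimizer in $\Gamma_\infty(\ell_\infty)$. In all cases $M_{-q}<\infty$ and
\begin{equation}\label{eq:Psi}
\limsup_{x\to0}\Psi_{-q}\leq\lb_0,\qquad\limsup_{x\to\infty}\Psi_k\leq\lb_\infty .
\end{equation}
If $L(\lb_e)>1$, choose $\mu>\lb_e$ with $L(\mu)>1$. Near infinity, either $\beta$ is bounded or $\Psi_k\leq-c\beta$ with $c>0$. Hence $\limsup_\infty(\Psi_k+\delta x^{-k}\beta)<\mu$ for small $\delta$, and Lemma~\ref{lm:V} and Proposition~\ref{pr:lyap} apply.
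\end{proof}

\paragraph{\it Sufficiency.}
Under (a) and (b), Proposition~\ref{pr:threshold} leaves us to check that $\Ro>1$. If $\ell_0\leq\ell_-$ and $\ell_\infty\geq\ell_+$, this follows from Theorem~\ref{th:main}(iii). If $\ell_0$ or $\ell_\infty$ lies in $(\ell_-,\ell_+)$, it follows from Lemma~\ref{lm:lower}(c) with $\mu=0$.

\paragraph{\it Necessity.}
We prescribe $\beta$ and $\ell$, locally bounded above and away from zero on $(0,\infty)$, and put $\tau=x\beta/\ell$. Then \eqref{as:loc} and \eqref{as:conn} hold. Whatever the limits, we can arrange that
\begin{equation}\label{eq:slow}
\beta+1/\ell\leq C(1+|\log x|)^{1/2},
\end{equation}
which implies $\int_1^\infty w=\infty$. We impose \eqref{eq:slow} in the first two cases below.

\medskip\noindent{\it First case: (c) fails.} There are three possibilities. If $\ell_0,\ell_\infty\leq\ell_-$, choose $\ell\leq\ell_-$ and $h=x^{-q_-}$. If $\ell_0,\ell_\infty\geq\ell_+$, choose $\ell\geq\ell_+$ and $h=x^{k_+}$. If $\ell_0\geq\ell_+$ and $\ell_\infty\leq\ell_-$, choose $\ell\geq\ell_+$ on $(0,1)$, $\ell\leq\ell_-$ on $[1,\infty)$, and $h=\min(x^{k_+},x^{-q_-})$. Each time $\A h\leq0$ by \eqref{eq:powers}, so $L(0)\leq1$. By Lemma~\ref{lm:pos}(c), any solution has $\lb>0$. Hence $L(\lb)<1$, and it is not proper.

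\medskip\noindent{\it Second case: the limits are not exceptional and $\lb_e>0$.} Choose $\beta$ and $\ell$ continuous. If $\lb_e=\infty$, Proposition~\ref{pr:threshold} concludes. Otherwise let $V=x^{-q}+x^k$, with $q$ and $k$ as in \eqref{eq:Psi}. We have
\[
\f{\A V}V=\f{x^{-q}\Psi_{-q}+x^k\Psi_k}{x^{-q}+x^k},
\]
and $\Psi_{-q}$, $\Psi_k$ are $O(1+|\log x|)$ by \eqref{eq:slow}. So the upper limit of $\A V/V$ is at most $\lb_e$ at both ends. The function
\[
\theta(x)=\lb_e\Bigl(\max\Bigl(\lb_e,\f{\A V}V(x)\Bigr)+\f x{1+x^2}\Bigr)^{-1}
\]
is continuous, takes values in $(0,1)$ and tends to $1$ at both ends. The rates $(\theta\tau,\theta\beta)$ therefore satisfy \eqref{eq:limits} and \eqref{eq:slow}. Their operator is $\theta\A$, and $\theta\A V<\lb_eV$ everywhere. For these rates Lemma~\ref{lm:comp} gives $L(\lb_e)<1$, and Proposition~\ref{pr:threshold} excludes a proper solution.

\medskip\noindent{\it Third case: the limits are exceptional.} Suppose that $(\beta_\infty,\ell_\infty)=(\infty,\ell_+)$. Take $s_n\in(\ell_-,\ell_+)$ tending to $\ell_+$, and $0<\gamma_n<\min(\Gamma_0(s_n),\Gamma_\infty(s_n))$. Let $D_n$ be given by Lemma~\ref{lm:lower}(c) with $\lo=\up=s_n$. Put $a_1=1$ and $a_{n+1}=2D_na_n$, and set $\ell=s_n$, $\beta=n/\gamma_n$ on $[a_n,a_{n+1})$. Then $L(n)>1$ for all $n$, so there is no solution. If $(\beta_0,\ell_0)=(\infty,\ell_-)$, we do the same with $s_n\to\ell_-$ on intervals tending to zero.

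\medskip
If $\beta_0$ and $\beta_\infty$ are finite, only the first two cases occur and $\beta$ can be chosen bounded. Every solution would then be proper, so there is none.\qed

\subsection{Proof of Theorem~\ref{th:general}(ii)}

The condition is sufficient by Proposition~\ref{pr:lyap} with $\mu=0$. Conversely, assume existence for every $\tau$. Then $\Ro>1$, and we have to construct $V$.

The objects of Section~\ref{se:stopped} depend on $(\lb,\tau)$ only through $v=\lb w$. They make sense for any bounded $v\geq0$, and we index them by $v$. Lemma~\ref{lm:finite} holds with the same proof, its equation being read as $vW-W'-b(KW-W)=f$. The quantity $F(v)=\int bN_v$ is nonincreasing in $v$, and $F(v+\e)\uparrow F(v)$ as $\e\downarrow0$ by monotone convergence.

Suppose that $F(v)=\infty$ whenever $v$ has compact support in $(0,\infty)$. Starting from $\e_1=1$, define $w_n=\sum_{j\leq n}\e_j\1_{[1/j,j]}$ and choose $0<\e_{n+1}\leq\e_n/2$ such that $F\bigl(n(w_n+2\e_{n+1})\bigr)\geq n$. Then $w=\lim w_n$ is positive and bounded, and $w\leq w_n+2\e_{n+1}$. For $0<\lb\leq n$ we get $F(\lb w)\geq F(nw)\geq n$. So $F(\lb w)=\infty$ for all $\lb>0$. By Theorem~\ref{th:general}(i), this contradicts our assumption for $\tau=1/w$.

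Hence $F(v)<\infty$ for some compactly supported $v$. The function $W=R_vb$ has $W(x_0^+)=F(v)$, so Lemma~\ref{lm:finite} gives $W'+b(KW-W)=vW-b$. Let $\chi$ be Lipschitz with values in $[0,1]$, equal to $0$ near $x_0$ and to $1$ outside a compact subset of $(0,\infty)$. Then $V=1+\chi W$ has the required properties.\qed

\section{Conclusion, Perspectives}

Two separate mechanisms decide whether eigenelements exist. The population must renew itself at finite sizes, which is the condition $\Ro>1$ and involves only $\beta/\tau$ and $\kappa$. It must also outgrow the very small and the very large individuals, whose rates of multiplication are $\lb_0$ and $\lb_\infty$. The hypotheses of \cite{DG} secure both at once, and treating them separately is what produces two constants at each end.

We have not studied the long time behaviour of the evolution equation. On this point \cite{B,C2,VW} obtain exponential convergence under their hypotheses, and it is natural to ask whether a mixing condition gives it in the whole range of Theorem~\ref{th:range}. Also, in the borderline case $L(\lb_e)=1$ with $\lb_e>0$, and for exceptional limits, existence for given rates is decided here only by \eqref{eq:criterion}. One could look for explicit conditions on the speed of convergence in \eqref{eq:limits}.

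\appendix
\bigskip\bigskip\noindent{\LARGE\bf Appendix}

\section{An oscillation lemma}

In the variable $\log x$, the dual equation is a delay equation. The next lemma adapts a classical argument for such equations \cite{GL}.

\begin{lemma}\label{lm:osc}
Let $0\leq\gamma<1$ and $\lo>0$. Let $h\geq0$ on $E$. Suppose that on some half-line $[A,\infty)$ it is positive, nonincreasing, locally absolutely continuous, and satisfies
\[
xh'\leq\lo\,\bigl((1+\gamma)h-Kh\bigr).
\]
Assume that $h$ is nonincreasing on all of $E$, or that $\kappa$ is self-similar with $\kappa_0(\{0\})=0$. Then $M_{-Q}-1-Q/\lo\leq\gamma$ for some $Q\in(0,\infty)$.
\end{lemma}

\begin{proof}
Let $Q=\liminf_\infty(-xh'/h)\in[0,\infty]$. We first show that $Q<\infty$. By \eqref{as:kappa} and Markov's inequality, $\kappa([0,3x/4],x)\geq1/3$. Under either assumption it follows that $Kh(x)\geq\f12h(3x/4)$ for large $x$. The function $H=x^{-2\lo}h$ is then nonincreasing and satisfies $xH'(x)\leq-cH(3x/4)$ for large $x$, with $c>0$. Integrating over $[x,\sigma x]$ with $\sigma=\sqrt{4/3}$, we get $H(x)\geq c\log\sigma\,H(x/\sigma)$. So $h$ is bounded below by a power of $x$ along a geometric sequence, and $Q<\infty$.

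Let $q=0$ or $0<q<Q$, so that $x^qh$ is eventually nonincreasing. We claim that
\begin{equation}\label{eq:Kh}
\liminf_{x\to\infty}Kh/h\geq M_{-q}.
\end{equation}
Fix $n>1$. For large $x$ we have $h(zx)\geq\min(1/z,n)^qh(x)$ for $z\in[1/n,1]$, and for all $z\leq1$ with $zx\in E$ if $h$ is nonincreasing on $E$. For a self-similar kernel, \eqref{eq:Kh} follows by letting $n\to\infty$. For any other kernel we take $n=2e$. Convexity of $z^{-q}$ and the inequality $e^q\geq1+q$ give
\[
\min(1/z,2e)^q\geq2^q(1+q-2qz),\qquad0\leq z\leq1 .
\]
By \eqref{as:kappa} this yields $Kh\geq2^{1+q}h=M_{-q}h$.

From \eqref{eq:Kh} we obtain $Q\geq\lo(M_{-q}-1-\gamma)$. The choice $q=0$ shows that $Q>0$, and $q\uparrow Q$ concludes.
\end{proof}

\section{Solutions which are not proper}\label{ap:improper}

Take $\tau=1$, $\beta(x)=x$ and $\kappa(\cdot,y)=\delta_{y/2}$, which satisfy all the hypotheses of \cite{DG}. We show that \eqref{eq:eigen} has a solution for every $\lb>1$, with $\phi$ smooth on $(0,\infty)$ and unbounded at zero. The uniqueness statement of \cite{DG} must therefore be read within a class such as the one given by the estimates of that paper.

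\paragraph{Direct equation.}
Since $\A(1+x)=1+x$, Lemma~\ref{lm:comp} gives $L(\lb)<1$ and $\int(1+x)N_\lb<\infty$ for every $x_0$. The function $N_\lb$ solves \eqref{eq:mild} with the additional term $(1-L(\lb))p^*_\lb$. So $U=N_\lb/\int N_\lb$ satisfies, for some $c>0$,
\[
U(x)+\int_0^x(\lb+y)U(y)\,dy=2\int_0^{2x}yU(y)\,dy+c\1_{x>x_0}.
\]
Letting $x\to\infty$ gives $\int yU+c=\lb$, and hence $U\leq2\lb$. As $x_0\to\infty$ these probability densities are bounded and tight. A weak-$*$ limit $\U$ is a bounded probability density which solves \eqref{eq:int} and has $\int y\,\U\leq\lb$.

From $\U(x)\leq2\int_0^{2x}y\,\U$ we get by induction $\U=O(x^n)$ at zero for all $n$. So $I_n=\int x^{-n}\U$ is finite for $n\geq-1$. Testing the equation against $x^{-n-1}$ gives
\begin{equation}\label{eq:In}
(n+1)I_{n+2}+\lb I_{n+1}=(2^{n+2}-1)I_n,\qquad n\geq0 .
\end{equation}

\paragraph{Adjoint equation.}
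We have $\A x^{-n}=-nx^{-n-1}+(2^{n+1}-1)x^{1-n}$. Define
\[
a_{-1}=1,\qquad a_0=\lb,\qquad(2^{n+3}-1)a_{n+2}=\lb a_{n+1}+na_n\quad(n\geq-1).
\]
These numbers are positive, since $3a_1=\lb^2-1$, and they decay faster than any geometric sequence. Thus $\phi=\sum_{n\geq-1}a_nx^{-n}$ is a smooth positive solution of $\A\phi=\lb\phi$ on $(0,\infty)$.

By \eqref{eq:In} and the Cauchy--Schwarz inequality, $I_{n+2}/I_{n+1}\leq(I_{n+3}/I_{n+1})^{1/2}\leq2^{(n+3)/2}$. Using \eqref{eq:In} once more, we see that $t_n=a_nI_n$ satisfies $t_{n+2}\leq\f14t_{n+1}+\f12t_n$ for large $n$. Therefore $\int\phi\,\U=\sum t_n<\infty$, and $\phi$ can be normalized.

\end{document}
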